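# A One-Dimensional Roughening Transition with No Forbidden Evaporation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional solid-on-solid process is constructed in which an atom may be deposited on, or evaporate from, any site at any time. The rules are homogeneous, sequential, of finite range and invariant under vertical shifts. We prove that the interface is smooth whenever deposition and evaporation are weak, however their rates depend on the local shape, and that it is moving and rough when deposition is strong. The smooth phase breaks the shift symmetry spontaneously. The vanishing rate on which earlier one-dimensional roughening transitions rely is therefore not necessary.

---

A one-dimensional (1d) interface with short-range forces is rough in equilibrium, but a growing one need not be. Roughening transitions were found first under parallel updates [1]. Alon, Evans, Hinrichsen and Mukamel [2] then found one under sequential updates, accompanied by spontaneous symmetry breaking. In their models atoms evaporate only at terrace edges. A completed layer can never be broken, and islands on top of it shrink. Later work refined the critical behavior [3,4] and found variants in another universality class [5].

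These sequential models require one rate to be exactly zero, a condition that Ref. [2] singles out as essential. Once a hole can open in the bottom layer, the rule that shrinks islands makes the hole grow. When evaporation from terraces is restored, a hard wall is used to bind the interface [6]. A step looks the same whether it bounds an island or a hole, so one may doubt that a local rule can remove both. Can a smooth 1d phase, without a wall, be stable against generic weak noise?

A related question is whether a noisy 1d system can store information. Gács's automaton [7] does so with positive rates. It preserves a symbol from a finite alphabet, however, and does not provide a shift-invariant height of bounded width. Local decoders for error-correcting codes give each defect a timer and promote surviving defects to a higher level [8,9], and we borrow this idea. Those decoders keep their timers in auxiliary registers, which in Ref. [8] are noiseless. An interface has only its heights, and noise acts on all of them.

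In this Letter we answer the first question affirmatively, with complete proofs. The model has the same configurations as the unrestricted model of Ref. [2], but no single-atom move is forbidden. To our knowledge it is the first such 1d process with a roughening transition. Its relaxation rule is designed for the purpose, and stores timers in the heights of narrow towers.

## A. Model Description

Integer heights $h_x$ are placed on $\mathbb Z$ or on a ring of $N\ge20$ sites. Initially $h\equiv0$. At every site there is *noise*:

$$h_x\to h_x+1\ \text{ at rate } q,\qquad h_x\to h_x-1\ \text{ at rate } p. \tag{1}$$

More generally, we call the noise *$\epsilon$-weak* if each jump $h_x\to h_x+j$, $j\neq0$, has rate at most $\epsilon^{|j|}$. These rates may depend in any way on the heights within a bounded distance.

There is also *relaxation*. Fix a large integer $b\ge20$, and for $k\ge0$ put

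$$m_k=2^kb,\quad S_{-1}=b^2,\quad S_k=m_k^{11}S_{k-1},\quad \Lambda_k=m_k^2S_{k-1},\quad D_k=m_k^6\Lambda_k. \tag{2}$$

A *packet* of generation $k$ is a pair $(c,a)$ of integers, a charge $c\ne0$ and an age $0\le a\le D_k$. A *record* is a finite set of packets, at most one per generation. When two packets of one generation are merged, their charges add and the larger age is kept. A packet whose charge becomes zero is deleted.

The *size* $s(r)$ of a nonempty record is the largest of the numbers $|c|$ and $2^k+1$ over its packets. Each integer $s\ge2$ is the size of at least one record and of only finitely many. List the nonempty records $r_1,r_2,\dots$ in order of size. Cut $\{2,3,\dots\}$ into consecutive intervals $I_j$ of $2s(r_j)+1$ integers. Let $\mathrm{code}(r_j)$ be the midpoint of $I_j$, and let $\mathrm{code}(\emptyset)=0$.

The *excess* of a site is $e_x=h_x-\max(h_{x-1},h_{x+1})$. A site with $e_x\ge2$ is a *tower*, and carries the record $r_j$ for which $e_x\in I_j$. Other sites carry the empty record. Towers are never adjacent. Records are only a way of reading the heights, not additional variables.

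For each $k\ge0$, the following *$k$-move* occurs at each site $x$ at rate $2^{-k-1}$.

1. Scan $y=x-3,\dots,x+3$ from left to right. Call $y$ a *post* if it is a tower, or if neither neighbor is a tower or an earlier post. There is then a post on each side of $x$. Consecutive posts are separated by a *terrace* of one or two sites.
2. On each two-site terrace, lower the higher site to the level of the other.
3. At each post $y$, add a packet of generation 0 and age 0, if needed, to make the total charge of the record equal to $h_{y+1}-h_{y-1}$.
4. If $x$ is a post with a packet $(c,a)$ of generation $k$, apply the first case that fits.
   - If $c>m_k^3$, or $c>0$ and $a\ge4\Lambda_k$, or $a=D_k$, *promote* the packet: delete it and add $(c,0)$ to generation $k+1$ at $x$.
   - If $c<0$ or $a<\Lambda_k$, increase $a$ by one.
   - Otherwise reduce $c$ by one and send a *unit* $(1,a+1)$ to generation $k$ of an adjacent post. If $a<2\Lambda_k$, the unit goes left and the terrace it crosses is raised by one. If $a\ge2\Lambda_k$, it goes right and the terrace is lowered by one.
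5. At each post, set $h_y=\max(h_{y-1},h_{y+1})+\mathrm{code}(\text{record at }y)$.

Step 4 preserves the relation imposed in step 3. After step 5, each post has excess equal to its code, its neighbors have excess at most 0, and all other excesses are unchanged. The new heights are therefore read as the intended records.

A move depends only on height differences within distance 5 of $x$, and the total rate of moves per site is 1. The process is thus defined by the usual construction from Poisson clocks. For $p,q>0$, every configuration of a ring can be reached from every other.

The mechanism is as follows. An up-step waits, and then searches to the left and to the right for a down-step of its own generation. If it fails, it tries again on a larger scale. A moving charge *adds* $\pm1$ to the terraces it crosses, instead of copying a neighbor's height. It therefore does not spread the errors it meets.

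As in Ref. [2], let $w^2=N^{-1}\sum_x(h_x-\bar h)^2$, where $\bar h$ is the mean height, and let $M=N^{-1}\sum_x(-1)^{h_x}$.

**Theorem 1 (smooth phase).** *There exist $b$, $\epsilon_0>0$, constants $C_n$ and a function $\delta(\epsilon)$, tending to 0 as $\epsilon\to0$, with the following property. For any $\epsilon$-weak noise with $\epsilon\le\epsilon_0$, and for all $N,t,x,y$ and $n\geq1$,*

$$P\big(h_x(t)\ne h_y(t)\big)\le\delta(\epsilon),\qquad \langle|h_x(t)-h_y(t)|^n\rangle\le C_n. \tag{3}$$

*In particular $\langle w^2\rangle\le C_2$ and $\langle M^2\rangle\ge1-2\delta(\epsilon)$. On $\mathbb Z$ the bounds (3) also hold with $h_y(t)$ replaced by 0.*

**Theorem 2 (rough phase).** *For the noise (1) with $q\ge3p+1000$, one has $P(h_x(t)\ge t)\ge1-e^{-t}$. There is also a constant $c>0$ such that, once $\min(N,t)$ is large,*

$$\langle w^2\rangle\ge c\sqrt{\log\min(N,t)}. \tag{4}$$

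Thus at any fixed evaporation rate $0<p\le\epsilon_0$, increasing $q$ takes the interface from a smooth phase to a rough one.

## B. Charge Representation

Define the *base* by $g_y=h_{y-1}$ if $y$ is a tower, and $g_y=h_y$ otherwise. Define the *free charge* $f_y$ by

$$g_{y+1}-g_y=f_y+(\text{total charge of the record at }y). \tag{5}$$

Consider a move with outermost posts $y_0$ and $y_1$. A post that was not a tower absorbs $f_{y-1}$ and $f_y$. A tower absorbs $f_y$, and $f_{y-1}$ is already zero. Step 2 passes the free charge of a terrace to one of its posts. So each free charge in $[y_0-1,y_1]$ enters generation 0 at a post within distance 2, and the other free charges are untouched.

Moves therefore only transport and merge charges. They create no free charge, and they do not increase the *absolute charge* $\sum|f|+\sum|c|$. A move at $x$ sets $f_x=0$ and makes $e_x$ *exact*, meaning equal to a code or at most 0.

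We regard a noise jump of size $j$ as $|j|$ successive *noise steps* of size one. A noise step at $x$ changes records only within distance 1, and free charges only within distance 2. By (5), it conserves the total charge.

**Lemma 1.** *Let $n\ge1$. If every record changed by a noise step has size at most $n$ before and after the step, the absolute charge grows by at most $17n^2$.*

*Proof.* First change $h_x$ while holding the towers and records fixed. This adds at most 2 to $\sum|f|$. Then update the changed records, of which there are at most three. A record of size at most $n$ has absolute charge at most $n^2$, so each update adds at most $3n^2$ through the records and (5).

If a tower appears or disappears at $y$, the two adjacent base gradients also switch between $(h_y-h_{y-1},\,h_{y+1}-h_y)$ and $(0,\,h_{y+1}-h_{y-1})$. The sum of absolute values is larger for the first pair, by $2e_y$, and $e_y=1$ when a tower disappears. The total increase is at most $2+3(3n^2+2)\le17n^2$. ∎

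## C. Relation to Cumulative Merging Percolation

We now group the unfavorable random events into well-separated clusters. Multiscale groupings of this kind go back to Refs. [7,10]. Ours is a version of the cumulative merging of Ménard and Singh [11].

Generate the noise by proposing each jump $j$ at rate $\epsilon^{|j|}$ and accepting it with the appropriate probability. At each site, divide time into *$k$-windows* of length $T_k=2^{k+1}m_k$. The number of $k$-moves in a window is Poisson with mean $m_k$. Call the window *bad* if this number is 0 or exceeds $2m_k$. This has probability at most $e^{-m_k}+(e/4)^{m_k}\le e^{-m_k/3}$.

Give each integer space-time point $z=(x,i)$ a weight $\omega(z)$. It is the sum of $|j|$ over the noise proposals at $x$ during $[i,i+1)$, plus $2^{k+1}$ for each bad $k$-window at $x$ starting at time $i$. The weights are independent. Points of positive weight are *defects*. Distance means the maximum of the spatial and temporal separations.

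A finite group of defects of total weight $n$ has *class* $k$ if $2^{k-1}<n\le2^k$. Start with single defects, and run through all pairs of defects, visiting each pair infinitely often. If a pair lies in different groups, of classes $j\le j'$, and its distance is at most $S_j$, merge the two groups.

**Lemma 2.** *For large $b$ and small $\epsilon_0$, the groups almost surely stabilize to finite clusters with these properties:*

*(a) Distinct clusters of class at least $k$ are more than $S_k$ apart.*

*(b) A cluster of class $k$ has diameter at most $2^kS_{k-1}$.*

*(c) A given point lies in a cluster of weight at least $n$ with probability at most $e^{-n}$.*

*Proof.* The merging pairs form a spanning tree of each group. Label each edge by the smaller class $j$ at the time of merging, so that its length is at most $S_j$.

A group of weight $n$ has fewer than $2^{1-j}n$ edges with label $j$. Indeed, such an edge joins two groups heavier than $2^{j-1}$, and the minimal groups of this kind in the merging history are disjoint.

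Put $\pi_j=2^{-j-1}(2S_j+1)^{-2}$. Since $\log(1/\pi_j)=O((j+1)^2\log b)$, the product of $\pi_j$ over the edges is at least $b^{-An}$, where $A$ is an absolute constant. Set

$$\kappa=eb^A,\qquad \eta=\sup_z\langle\kappa^{\omega(z)}\mathbf 1_{\omega(z)>0}\rangle .$$

Any group of weight at least $n$ then satisfies

$$1\le e^{-n}\prod_{\rm edges}\pi_j\prod_{\rm defects}\kappa^{\omega(z)} .$$

Sum the expectation of the right side over labeled trees of distinct defects, rooted at the given point. There are at most $4^\ell$ tree shapes with $\ell$ vertices. For each edge, the sum of $\pi_j$ over labels and displacements is at most 1. So the point ever belongs to a group of weight at least $n$ with probability at most $e^{-n}\sum_{\ell\ge1}(4\eta)^\ell$.

Now $\eta\le2\sup_z(\langle\kappa^{\omega(z)}\rangle-1)$, and

$$\log\langle\kappa^{\omega(z)}\rangle\le2\sum_{j\ge1}(\epsilon\kappa)^j+\sum_{k\ge0}\big(\kappa^2e^{-b/3}\big)^{2^k}.$$

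Choosing first $b$ and then $\epsilon_0$ makes $\eta\le1/8$. This proves stabilization and (c). Property (a) holds because no further merging occurs. A merger with label $j$ produces a class above $j$, so all edges of a class-$k$ cluster have length at most $S_{k-1}$. This gives (b). ∎

Put $\rho_k=S_k/3$. The next lemma shows that noise can corrupt only records that are small compared with its own cluster.

**Lemma 3.** *(a) Every nonzero free charge lies within distance $\rho_{-1}$ of a cluster.*

*(b) If a noise step belonging to a cluster $K$ of weight $n$ changes a record, the old and new records have size at most $n$. In particular, they contain only generations below the class of $K$.*

*Proof.* (a) Suppose $f_y\ne0$ at time $t$. There has been a noise step within distance 2 of $y$ since the last 0-move at $y$, or since time 0 if there was no such move. Either this step occurred after $t-2T_0$, or a 0-window at $y$ inside $(t-2T_0,t]$ is empty. In both cases a defect lies within distance $2T_0+1\le\rho_{-1}$.

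(b) Let the record be at $y$. Consider the noise steps at $y-1,y,y+1$ since the last 0-move at $y$, or since time 0. All complete 0-windows at $y$ in this period are bad. These steps are therefore linked by defects at spacings of at most $2T_0+1<S_0$, and they all belong to $K$. Since $e_y$ was last exact, it has changed only through these steps. So its old and new values both lie within $n$ of one exact value $e^*$.

Suppose the step takes $e_y$ between $I_j$ and $I_{j+1}$. If $e^*\le\mathrm{code}(r_j)$, then $n\ge s(r_j)+1\ge s(r_{j+1})$. Otherwise $e^*\ge\mathrm{code}(r_{j+1})$, and $n>s(r_{j+1})$. The same argument applies to a passage between the empty record and $r_1$, because $s(r_1)=2$. ∎

## D. Annihilation of Charges

In this section we omit the index $k$ from $m,\Lambda,D,T$. Put $\theta=m^5$ and $L=m^8\Lambda$. From (2),

$$L\ge\max\{5\Lambda\theta,\ (D+2)T,\ \rho_{k-1}+T\},\qquad \rho_k\ge2L. \tag{6}$$

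A space-time point is a *$k$-disturbance* in any of three cases:

- Charge *enters* generation $k$ there, by step 3 if $k=0$ and by promotion otherwise.
- Noise changes a record there that contains or acquires a generation-$k$ packet.
- The point lies in a bad $k$-window.

Call $(y,t)$ *$R$-quiet* if the box $[y-R,y+R]\times(t-R,t]$ contains no $k$-disturbance.

**Lemma 4.** *If $(y,t)$ is $i\theta$-quiet, with $0\le i\le4\Lambda$, any positive generation-$k$ packet there has age at least $i$. If $(y,t)$ is $L$-quiet, it holds no generation-$k$ packet.*

*Proof.* Use induction on $i$, the case $i=0$ being trivial. Suppose $(y,t)$ is $(i+1)\theta$-quiet. During $(t-\theta,t]$, all positive packets within distance 3 of $y$ have age at least $i$. Units arriving at $y$ therefore have age at least $i+1$.

A positive packet of age at most $i$ at $(y,t)$ must then have existed throughout this period, with age $i$ and with no arrivals. This is impossible if the period reaches back to time 0. Otherwise the period contains at least $m^3$ good windows, and so at least $m^3$ $k$-moves at $y$. The packet was neither promoted nor aged. Its charge was thus at most $m^3$, and it lost one unit at each move. This is a contradiction.

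Now let $(y,t)$ be $L$-quiet. During the last period $\theta$, nearby positive packets have age at least $4\Lambda$ and send no units. Any positive packet at $y$ is then promoted at the next $k$-move, so none remains. A negative packet can arise only at a disturbance. One present at $(y,t)$ would have seen more than $D$ $k$-moves, and would also have been promoted. ∎

**Proposition.** *For each $k\ge0$:*

*(i) Every generation-$k$ packet lies within distance $\rho_k$ of a cluster of class at least $k$, called its owner.*

*(ii) No packet owned by a cluster of class $k$ is promoted out of generation $k$.*

*With each free charge assigned to the cluster in Lemma 3(a), the charges owned by a cluster of class $k$ always sum to zero. Their absolute charge is at most $17\cdot8^k$.*

*Proof.* Assume (i) and (ii) below $k$.

*Localization.* By Lemma 3(a) or the induction hypothesis, entries into generation $k$ occur within $\rho_{k-1}+2$ of a cluster of class at least $k$. By Lemma 3(b) and the definition of the weights, the other two kinds of disturbance occur within $T$ of a cluster of class above $k$. By (6), a point farther than $\rho_k$ from all clusters of class at least $k$ is therefore $L$-quiet. Lemma 4 gives (i).

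*Neutrality.* For generations $j\le k$ the owner is unique, by Lemma 2(a) and $S_j=3\rho_j$. For the same reason, it is unchanged by waiting, merging, sending a unit or absorbing a free charge. It is unchanged by promotion from $j<k$, because the owner then has class above $j$. By Lemma 3(b), a noise step alters only charges owned by its own cluster.

Fix a cluster $K$ of class $k$. Up to its first promotion out of generation $k$, its charges therefore sum to zero. By Lemma 1, their absolute charge is at most $17\cdot8^k\le m^3$. So the case $c>m^3$ of step 4 does not occur for its generation-$k$ packets.

*Entry period.* The only $k$-disturbances within $2\rho_k$ of $K$ are entries of its own charge. All others lie within $L$ of different clusters, which are more than $3\rho_k$ away. Put $E=mS_{k-1}=\Lambda/m$. By Lemma 2(b), the entries of $K$ occur in a spatial interval of length $E$ and a time interval $[t_0,t_1]$ of length $E$. We choose the latter to include all points within $\rho_{k-1}$ of $K$. After $t_1$, the cluster owns no free charge and no packet of a lower generation.

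Put $t_2=t_1+4\Lambda\theta$. By (6), all sites and times used below lie within $2\rho_k$ of $K$, so their $k$-windows are good. An interval of length $\ell$ thus contains at most $\ell+4m$ $k$-moves at a given site. Since $E+4m<\Lambda$, no generation-$k$ packet of $K$ sends a unit or is promoted by time $t_1$. Up to $t_2$, negative packets have age at most $4\Lambda+4\Lambda\theta+4m<D$, so they are not promoted.

*Search.* Suppose a positive generation-$k$ packet of $K$ reaches age $4\Lambda$ by time $t_2$, and consider the first such instant. No promotion out of generation $k$ has occurred. By neutrality, $K$ also has a negative packet, at a site $y$ say. Negative packets neither move nor arise after $t_1$, so this one has stood at $y$ since $t_1$.

A positive packet of age $a>\Lambda$ received that age from a unit, sent by a positive packet of age $a-1$. A positive packet of age $\Lambda$ has received no unit, so it sits at an entry site. Tracing the ages backwards gives a path that starts within $E$ of $y$, makes $\Lambda$ jumps to the left, and then makes $2\Lambda$ jumps to the right. Each jump has length 2 or 3.

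No jump lands on $y$, since it would not produce a positive packet there. No jump passes over $y$, since towers are posts. But if the path starts to the right of $y$, it travels at least $2\Lambda>E$ to the left. If it starts to the left of $y$, its net displacement to the right is at least $4\Lambda-3\Lambda>E$. Both cases are contradictory, on the line and on the ring.

Hence no positive packet of $K$ reaches age $4\Lambda$ by $t_2$. By Lemma 4, any present at $t_2$ would have at least that age. So none is present, and by neutrality no negative packet is present either. All charges of $K$ have annihilated, which proves (ii) and the last assertion. ∎

## E. Spontaneous Symmetry Breaking

We now prove Theorem 1. Say that a cluster of class $k$ *covers* $(x,t)$ if it lies within distance $S_k$ of that point. All its charges lie within $2\rho_k$ of any one of its defects. If it does not cover $(x,t)$, its charges at time $t$ therefore lie in an interval that avoids $x$.

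On $\mathbb Z$, Eq. (5) and local conservation of each cluster's charge give

$$g_x(t)=\sum_K(\text{charge owned by }K\text{ at sites }u<x\text{ at time }t). \tag{7}$$

Indeed, both sides vanish initially and change equally at each event. By neutrality, only covering clusters contribute. On the ring, $g_y-g_x$ is the charge on the arc from $x$ to $y$, and only clusters covering $(x,t)$ or $(y,t)$ contribute. A cluster containing no noise proposal owns nothing.

Let $k_*$ be the largest class of a cluster that covers $(x,t)$ and contains a noise proposal. By Lemma 2(a), at most four clusters of each class cover a point. Their total absolute charge is thus at most $80\cdot8^{k_*}$. This bounds their contribution to $g$, and also the size of the record at $x$. If $x$ is a tower, it bounds $|h_{x+1}-h_{x-1}|$ as well.

A record of size at most $s$ involves $O(\log s)$ generations, each with $e^{O(\log^2s)}$ possible packets. Its tower therefore has excess $e^{O(\log^3s)}$. Since $|h_x-g_x|\le e_x+|h_{x+1}-h_{x-1}|$ at a tower, we obtain on $\mathbb Z$

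$$|h_x(t)|\le e^{C(k_*+1)^3}, \tag{8}$$

where $C$ depends only on $b$. If no such cluster covers $(x,t)$, then $h_x(t)=0$. The same statements hold for $h_x-h_y$ on the ring, with $k_*$ taken over both points.

By Lemma 2(c),

$$P(k_*\ge k)\le2\sum_{j\ge k}(2S_j+1)^2e^{-2^{j-1}}. \tag{9}$$

Since $\log S_j=O((j+1)^2)$, Eqs. (8) and (9) bound every moment, uniformly in $N$ and $t$. Finally, if $k_*<k$, there is a noise proposal within distance $2S_k$ of one of the points considered. For fixed $k$ this has probability $O(\epsilon)$. Taking $k$ large and then $\epsilon$ small gives $\delta(\epsilon)\to0$. ∎

For the noise (1) on $\mathbb Z$, these bounds make the time-averaged laws tight. Any limit is a stationary state, and for small $p,q$ most of its sites are at height 0. Its vertical translates are infinitely many distinct stationary states. The order parameter $M$, which is not conserved, takes opposite signs in successive ones.

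## F. The Moving Phase

We now prove Theorem 2. A move at $u$ changes only sites within distance 3 of $u$. It leaves each of them no lower than the old minimum over $[u-4,u+4]$, minus one.

Follow paths backwards from $(x,t+\Delta)$ to time $t$. When a move occurs within distance 3 of a path, let the path branch to the nine sites $u-4,\dots,u+4$. Let $n_+$, $n_-$ and $J$ count the depositions, evaporations and moves met by a path. For some path, ending at a site $z$ with $|z-x|\le7J$,

$$h_x(t+\Delta)\ge h_z(t)+n_+-n_--J .$$

For $q\ge3p+1000$,

$$\Big\langle\sum_{\rm paths}e^{-n_++n_-+2J}\Big\rangle=e^{\Delta[-q(1-1/e)+p(e-1)+7(9e^2-1)]}\le e^{-2\Delta}.$$

By Markov's inequality, with probability at least $1-e^{-\Delta}$ all paths have $n_+-n_--2J\ge\Delta$. On this event,

$$h_x(t+\Delta)\ge\Delta+\inf_z\big[h_z(t)+|z-x|/7\big]. \tag{10}$$

Starting from the flat state, this gives the first assertion.

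To deduce roughness, we show that a small local shift in time cannot be detected. The entropy argument follows Ramírez and Varadhan [12], and the logarithmic gain follows the idea of Newman and Piza [13].

Going backwards in time, each end of the interval on which a height depends advances by at most 8 sites at a time. These advances occur at rate at most 16, even if all clocks run up to twice as fast. So there is a constant $v$ such that, with probability at least $0.99$, $h_x(t)$ is determined by the configuration at time $t-\tau$ and the events in the cone

$$\{(z,t-u):\ |z-x|\le v(u+1),\ 0\le u\le\tau\}.$$

Take $\tau=\min(t,N/(10v))$ large, and take $y$ opposite to $x$ on the ring. The cones of $x$ and $y$ are then disjoint.

Near $x$, compress the time interval $(t-\tau,t+\Delta]$ onto $(t-\tau,t]$, so that rates at backward time $u$ are multiplied by $1+\sigma/(u+1)$. Here $\sigma=\Delta/\log(\tau+1)$, which will be at most 1. Inside the cone, the relative entropy of the compressed Poisson events with respect to the original ones is at most

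$$(1+p+q)\int_0^\tau\big[2v(u+1)+1\big]\frac{\sigma^2\,du}{2(u+1)^2}\le\frac{C\Delta^2}{\log(\tau+1)}.$$

Choose $\Delta=c_1\sqrt{\log(\tau+1)}$ with $c_1$ small. By Pinsker's inequality, the two laws of events differ by at most $0.01$ in total variation. Both sets of events are independent of those in the cone of $y$, and of the configuration at time $t-\tau$. Allowing for the failure of the cone condition,

$$\big\|\,\mathrm{law}\big(h_x(t),h_y(t)\big)-\mathrm{law}\big(h_x(t+\Delta),h_y(t)\big)\big\|_{TV}\le0.05. \tag{11}$$

Put $W^2=\langle w^2\rangle$ at time $t$. By translation invariance, $\langle(h_z-\bar h)^2\rangle=W^2$ for every $z$. Apply Chebyshev's inequality and sum over $z$. Outside an event of probability $CW^2/\Delta$, at time $t$ we have

$$|h_y-\bar h|\le\Delta/5,\qquad |h_z-\bar h|\le\Delta/5+|z-x|/7\quad\text{for all }z.$$

Then $h_x(t)-h_y(t)\le2\Delta/5$, whereas (10) gives $h_x(t+\Delta)-h_y(t)\ge3\Delta/5$. Comparison with (11) yields $1-e^{-\Delta}-2CW^2/\Delta\le0.05$. Hence $W^2\ge c\Delta$, which is (4). ∎

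## G. Discussion

A 1d interface with sequential, homogeneous, finite-range dynamics can undergo a roughening transition although no single-atom move is forbidden. The smooth phase is stable against all $\epsilon$-weak noise, and needs neither a wall nor a balance between deposition and evaporation. Islands and holes are removed by the same mechanism, which pairs opposite steps without deciding on which side the majority phase lies.

The construction has costs. The relaxation rule is artificial, and the threshold $\epsilon_0$ given by the proof is extremely small. Step heights must be unbounded, although all their moments are finite. The noise rates must decay with the size of the jump.

We have established the two phases, but not that a single transition point separates them, nor the critical behavior. The bound (4) is far below the growth $w^2\sim N$ that KPZ scaling would give. It remains open whether a smooth phase with positive rates exists under the restriction $|h_x-h_{x+1}|\le1$, where towers are unavailable.
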